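\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Exact low-frequency law for the vibrational inhomogeneity of two-dimensional amorphous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency-resolved participation ratio (PR) measures how evenly the vibrational density of states (DOS) is shared among the particles of a solid. A recent simulation of a two-dimensional glass found $\PR\sim0.7$ at almost all frequencies, with inhomogeneity on the particle scale. In this work, we derive the exact low-frequency behavior of the PR for amorphous networks made of a stable backbone, with short-range disorder of any finite strength, and weakly bound particles whose frequencies have density $\propto\omega^s$. With $z=\omega^2+i\eta$ tending to zero along a ray, we prove $1/\PR-1\simeq V|z|+W|z|^{(s-3)/2}$ and determine both constants. The PR therefore tends to one for $s>3$, to a plateau for $s=3$, and to zero for $s<3$. A vanishing minority of particles controls the PR exactly when $s<5$. The local DOS of the backbone converges to a Gaussian field correlated over a wavelength, and any given fraction of the particles carries asymptotically that same fraction of the DOS. We also prove a lower bound of Debye order on the local DOS of every particle, valid for any stable packing.
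\end{abstract}
\maketitle

\section{Introduction}
In a crystal with one particle per cell, all particles have the same local density of states (DOS). Disorder removes this constraint. Whether the low-frequency vibrations of a glass then belong to a few particles or to most of them is a central question in the debate on the boson peak \cite{Hu}. Jiang \cite{Jiang} approached it through the Green's function. For a Hessian $\mathcal H$, the reduced local DOS of the degree of freedom $i$ and the frequency-resolved participation ratio are
\begin{equation}
X_i=\frac{g_i(\omega)}{\omega}=\im\,[(\mathcal H-z)^{-1}]_{ii},\qquad
\PR=\frac{\langle X\rangle^2}{\langle X^2\rangle},\qquad z=\omega^2+i\eta ,\label{def}
\end{equation}
where $\langle\cdot\rangle$ averages over the degrees of freedom. For a simulated packing of $4096$ disks with $\eta\sim10^{-2}$, Ref.~\cite{Jiang} found $\PR\approx0.7$--$0.8$ over most of the spectrum and a local DOS that varies on the particle scale. It concluded that a minority of particles dominates the inhomogeneity while the majority carries the DOS. These observations are numerical. They leave open what fixes the value of the PR, whether its plateau persists to zero frequency, and when the distinction between minority and majority holds.

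Analytical results on such fluctuations come from two directions. In mesoscopic physics, $1/\PR-1$ is the $C_0$ speckle correlation \cite{Shapiro,vTS}. It has been studied by weak-disorder and sigma-model methods \cite{vTS,Mirlin}, and is in general sensitive to the immediate surroundings of the source \cite{Caze}. In stochastic homogenization, fluctuations are controlled at any disorder strength. Spatial averages of static solutions \cite{GM,DGO} and low eigenvalues of finite samples \cite{Duerinckx} are asymptotically Gaussian, with variances fixed by one effective tensor. These theorems concern smooth sources and averaged observables. They do not cover $X_i$, for which source and detector sit on the same particle and the continuum Green's function is singular.

In this work, we obtain the leading low-frequency behavior of the PR, of the spatial correlations of the local DOS, and of its distribution among the particles. The networks have vector displacements, random connectivity, density fluctuations and soft localized modes. No expansion in the disorder and no effective-medium approximation is made. To our knowledge, this is the first such result for the local DOS of a disordered elastic network.

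\section{Model and theory}
Divide the plane into unit cells $x\in\mathbb Z^2$. A cell holds $M(x)\in\{0,1\}$ \emph{backbone} particles. A backbone particle may carry one \emph{soft} particle, tied to it by an isotropic spring $\kappa(x)>0$. Their number is $P(x)\le M(x)$. All these particles have unit mass. The soft particles are the local oscillators familiar from soft-mode theories \cite{GPS}, and modes confined to one or two particles do occur in simulated glasses \cite{Mocanu}.

In each empty cell we put a massless auxiliary particle, tied by an isotropic spring to a nearest backbone particle. It follows its host and exerts no force, so the physical Green's function is unchanged. The backbone Hessian $H$ is then given by
\begin{equation}
\langle u,Hu\rangle=\sum_x\nabla u(x)^\dagger A(x)\nabla u(x),\qquad
\nabla u(x)=\big(u(x+r)-u(x)\big)_{r\in\mathcal R}.
\end{equation}
Here $u(x)\in\mathbb C^2$, the finite set $\mathcal R\subset\mathbb Z^2$ contains the two unit vectors, and $A(x)$ is real and symmetric. We make three assumptions.
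\begin{itemize}
\item[(H1)] $(A,M,P,\kappa)(x)$ is a fixed bounded function of independent, identically distributed variables $\xi_{x+y}$, $|y|\le R$. Every cell lies within distance $R$ of an occupied cell.
\item[(H2)] For some $\lambda>0$, $\langle u,Hu\rangle\ge\lambda\sum_x|\nabla u(x)|^2$ for all square-summable $u$ and all configurations.
\item[(H3)] The fraction of all particles that are soft with $\kappa\le\omega^2$ is $(B+o(1))\,\omega^{s+1}$ as $\omega\to0$, with $B\ge0$ and $s>1$.
\end{itemize}
A network without soft particles has $B=0$ and any $s>5$. We also take the ensemble to be symmetric under exchange of the two axes. Without this symmetry, the law for the PR holds for each direction separately. The average $\langle\cdot\rangle$ is taken over boxes growing to the whole plane, and is deterministic by the ergodic theorem.

For an example, choose vacancies by a local rule that leaves no large void. Place the particles at random in the other cells, a fixed distance away from the cell walls. Join Delaunay neighbors by central springs with stiffnesses in any interval $[J_-,J_+]\subset(0,\infty)$. The triangles have angles bounded below, so the energy controls the squared strain of the piecewise linear interpolant of $u$. Korn's inequality then gives (H2), however large $J_+/J_-$ is. A sufficiently small prestress preserves (H2).

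Write
\begin{equation}
z=\ep^2\zeta,\qquad \zeta=e^{i\theta},\qquad \ep=(\omega^4+\eta^2)^{1/4}.
\end{equation}
The low-frequency limit is $\ep\to0$ at fixed $\theta\in(0,\pi/2]$, that is, at fixed relative resolution. Eliminating the soft particles gives the backbone Green's function $G$ and the diagonal block $G_{\rm soft}$ of a soft particle:
\begin{equation}
G=(H-zM_z)^{-1},\quad M_z=M+\frac{P\kappa}{\kappa-z},\quad
G_{\rm soft}(x)=\frac1{\kappa-z}+\frac{\kappa^2}{(\kappa-z)^2}G(x,x).\label{schur}
\end{equation}
For a real unit vector $e$, we write $X_e(x)=e\cdot\im G(x,x)e$.

The results involve only static properties of the network. The density is $\rho=\E[M+P]$, where $\E$ is the ensemble average. An imposed displacement gradient $S$ produces the relaxed field
\begin{equation}
\Phi(x)S=(Sr)_{r\in\mathcal R}+\psi_S(x).
\end{equation}
The non-affine part $\psi_S$ is the unique mean-square limit of gradients of stationary fields for which $\nabla^\dagger A\Phi S=0$. The relaxed modulus is $C=\E[\Phi^TA\Phi]$. Its acoustic matrix is defined by $a\cdot C(q)a'=(a\otimes q):C:(a'\otimes q)$.

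Now redraw the single variable $\xi_0$ independently, and mark the new configuration with a prime. The resulting changes of stiffness and mass are
\begin{equation}
\mathfrak c=\operatorname{sym}\sum_x\Phi'(x)^T[A-A'](x)\,\Phi(x),\qquad
\mathfrak m=\sum_x[M+P-M'-P'](x).\label{cm}
\end{equation}
Both sums are finite. Let $c$ and $\mu$ be their expectations conditioned on all $\xi_y$ with $y\le0$ in lexicographic order. The covariance of $(c,\mu)$ is the analogue of the effective fluctuation tensor of Refs.~\cite{BSW,DGO}.

Finally, with $n=(\cos\varphi,\sin\varphi)$, define
\begin{align}
\Gamma_e(r)&=\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot r}[C(q)-\zeta\rho]^{-1}e,\\
\gamma&=e\cdot\im\Gamma_e(0)=\frac{\pi-\theta}{8\pi^2}\int_0^{2\pi}e\cdot C(n)^{-1}e\,d\varphi,\label{gamma}\\
h_e(r)&=\im\big[\partial\Gamma_e:c:\partial\Gamma_e-\zeta\mu\,\Gamma_e\cdot\Gamma_e\big](r),\label{h}\\
\cC_{ee'}(r)&=\int d^2r'\,\E[h_e(r')h_{e'}(r'-r)].
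\end{align}
Here $\partial$ is the continuum gradient, and dots and colons are bilinear. The number $\gamma$, taken with $e$ along an axis, is the broadened Debye level.

\section{Results and discussion}

\subsection{The frequency-resolved participation ratio}

\begin{theorem}\label{t1}
Assume (H1)--(H3). As $\ep\to0$, $\langle X\rangle\to\gamma$ and
\begin{equation}
\frac1{\PR}-1=V\ep^2+W\ep^{s-3}+o(\ep^2+\ep^{s-3}),\label{law}
\end{equation}
where, for $e$ along an axis,
\begin{equation}
V=\frac{\cC_{ee}(0)}{\gamma^2},\qquad
W=\frac{B(s+1)\sin^2\theta}{\gamma^2}\int_0^\infty\frac{t^s\,dt}{|t^2-\zeta|^4}\quad(s\le5),\label{VW}
\end{equation}
and $W=0$ for $s>5$. Moreover, $V>0$ if $A(x)=J_xA_0(x)$ with $A_0(x)\ge0$, where $J_x>0$ is a non-constant component of $\xi_x$ that is independent of the other components and enters the model only through this factor.
\end{theorem}

The proof is in Appendices A--D. The last statement covers the Delaunay example with bond stiffnesses $(J_x+J_y)/2$, at every contrast. For $B>0$, Eq.~\eqref{law} gives four regimes, separated by the thresholds $s=3$ and $s=5$:
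\begin{center}
\begin{tabular}{lll}
\hline
exponent\qquad\qquad & participation ratio\qquad\qquad & origin of the variance\\
\hline
$s>5$ & $1-\PR\simeq V\ep^2$ & all particles\\
$3<s<5$ & $1-\PR\simeq W\ep^{s-3}$ & resonant soft particles\\
$s=3$ & $\PR\to1/(1+W)$ & resonant soft particles\\
$1<s<3$ & $\PR\simeq\ep^{3-s}/W$ & resonant soft particles\\
\hline
\end{tabular}
\end{center}
At $s=5$ the two terms are of the same order. A plateau strictly between zero and one survives to zero frequency only for $s=3$. The integral in Eq.~\eqref{VW} is then elementary:
\begin{equation}
\lim_{\ep\to0}\PR=\Big[1+\frac{B}{\gamma^2}\big(1+(\pi-\theta)\cot\theta\big)\Big]^{-1}.
\end{equation}
Exponents between $3$ and $4$ have been reported for two-dimensional glasses \cite{KBL,WSF}. In the present model this range includes the plateau case, and for $s=4$ one has $1-\PR\propto\ep$.

The theorem also shows that the low-frequency PR depends on the broadening. At $\omega=0$ it gives $1/\PR-1\simeq V\eta+W\eta^{(s-3)/2}$. A value measured at one fixed $\eta$ is therefore not an intrinsic constant of the network, except in the plateau case.

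\subsection{The inhomogeneity of the backbone extends over a wavelength}

\begin{theorem}\label{t2}
Assume (H1)--(H3). Take finitely many unit vectors $e_j$ and cells $x_j$ with $\ep x_j\to r_j$. Then the variables $[X_{e_j}(x_j)-\E X_{e_j}(x_j)]/\ep$ converge jointly in law, together with their covariances, to centered Gaussian variables with covariances $\cC_{e_ie_j}(r_j-r_i)$.
\end{theorem}

The function $\cC$ is continuous and vanishes at infinity. When $V>0$, the correlation length of the local DOS is therefore of order $1/\ep$, the scale of the acoustic wavelength. Two backbone particles at a distance $o(1/\ep)$ have a correlation coefficient that tends to one, however different their bonds are. In these networks, only the soft particles give inhomogeneity on the particle scale at leading order.

The reason is visible in Eq.~\eqref{h}. The square $|\partial\Gamma_e|^2$ diverges as $r^{-2}$, which would make the nearest bonds dominant. In the imaginary part, however, one factor is $\im\partial\Gamma_e$, and this vanishes at $r=0$. The main task of the proof is to show that this cancellation survives in a strongly disordered network.

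\subsection{The low-frequency DOS is shared by all particles}
Following the percolation analysis of Ref.~\cite{Jiang}, rank the particles by their local DOS at the given $z$, summed over both directions. Let $n_{\rm DOS}$ be the share of the DOS carried by the top fraction $n_{\rm particle}\in(0,1)$.

\begin{theorem}\label{t3}
Assume (H1)--(H3). Then $n_{\rm DOS}\to n_{\rm particle}$ as $\ep\to0$. If $s>2$,
\begin{equation}
n_{\rm DOS}=n_{\rm particle}+\ep\,\sigma\,\frac{e^{-y^2/2}}{\sqrt{2\pi}}+o(\ep),\qquad
\sigma^2=\frac1{4\gamma^2}\sum_{e,e'}\cC_{ee'}(0).
\end{equation}
Here $e,e'$ run over the two axes, and a standard Gaussian exceeds $y$ with probability $n_{\rm particle}$.
\end{theorem}

Theorems~\ref{t1} and \ref{t3} make the distinction between minority and majority quantitative. For $s<5$ and $B>0$, the variance comes from soft particles with $\kappa$ of order $\ep^2$. They form a fraction of order $\ep^{s+1}$ of the solid and carry a share of order $\ep^{s-1}$ of the DOS. For $s<3$ the PR even tends to zero, although the DOS is shared evenly in the limit. For $s>5$ the distinction disappears.

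A weaker statement holds without (H1)--(H3), and applies to simulated packings such as that of Ref.~\cite{Jiang}.

\begin{theorem}\label{t4}
Let $\mathcal H$ be the Hessian of a finite or infinite network of unit masses that is invariant under uniform translation, with $0\le\mathcal H\le\lambda_{\max}$. Suppose that, for all $j\ge1$, at most $\nu j^2$ particles lie within $j-1$ contacts of any particle. Then, for every $i$ and all $0<|z|\le\lambda_{\max}$,
\begin{equation}
X_i\ge\frac{\sin\theta}{16\,\nu\lambda_{\max}}.
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We adapt the conservation argument used for lower bounds on scalar heat kernels \cite{LP,CG}. The formula $p(\lambda_{\max}\sin^2t)=\sin^2(jt)/(j^2\sin^2t)$ defines a polynomial of degree $j-1$. It satisfies $p(0)=1$, and $0\le p(E)\le1$ and $Ep(E)\le\lambda_{\max}/j^2$ on $[0,\lambda_{\max}]$.

The vector $v=p(\mathcal H)\delta_i$ is supported on at most $\nu j^2$ particles. By translation invariance, its components along the direction of $i$ add up to $p(0)=1$. Hence
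\[
\frac1{\nu j^2}\le\|v\|^2\le\Big(\frac{\lambda_{\max}}{j^2}+|z|\Big)^2\|(\mathcal H-z)^{-1}\delta_i\|^2
=\Big(\frac{\lambda_{\max}}{j^2}+|z|\Big)^2\frac{X_i}{\eta}.
\]
Take $j=\lceil(\lambda_{\max}/|z|)^{1/2}\rceil$. \hfill$\square$

At fixed $\theta$ this bound is independent of frequency, as is the two-dimensional Debye level. At this resolution, no particle of a stable solid drops out of the low-frequency DOS.

\section{Conclusion}
In summary, the low-frequency vibrational inhomogeneity of these networks has two sources. One is a Gaussian modulation on the scale of the wavelength, fixed by the fluctuations of the relaxed modulus and the density. The other is a set of rare resonant particles. Their competition gives Eq.~\eqref{law}, with a plateau of the PR only at $s=3$ and a dominant minority only for $s<5$.

Theorems~\ref{t1}--\ref{t3} are asymptotic statements at fixed relative resolution. They do not give the numerical value of the PR at the boson peak. They also do not cover long-range correlated disorder, or quasilocalized modes that arise from a marginally stable backbone. For such solids only Theorem~\ref{t4} is established here.

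\section*{Data availability}
This work is analytical. No data were generated.

\section*{Appendix A: Bounds that hold in every configuration}
Appendices A and B allow any fixed $\theta\in(0,\pi]$, and $\ep$ is small. The symbol $\lesssim$ hides constants independent of $\ep$, of the wavevector, of the position and of the configuration. We write $a\prec a'$ if $a\lesssim\ep^{-\delta}a'$ for every $\delta>0$. The norm $\|\cdot\|_p$ is the $L^p$ norm over the ensemble. Further, $\int_q=\int_{[-\pi,\pi]^2}d^2q/(2\pi)^2$ and $k=|q|+\ep$.

Put $Du=(\nabla u,\ep u)$ and $\cA=A\oplus(-\zeta M_z)$, so that $G=(D^\dagger\cA D)^{-1}$. Since $|\kappa-z|\gtrsim\kappa+\ep^2$, the field $\cA$ is bounded. By (H3), $\E[P\kappa^{-\beta}]<\infty$ for some $\beta\in(1,2)$, and so
\begin{equation}
\E\Big[P\Big|\frac z{\kappa-z}\Big|\Big]\lesssim\ep^2,\qquad
\E\Big[P\Big|\frac z{\kappa-z}\Big|^2\Big]\lesssim\ep^{2\beta}.\label{soft}
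\end{equation}
The form $\langle Du,\cA Du\rangle$ is a sum of $\langle u,Hu\rangle$ and of the terms $-zM|u|^2$ and $(\kappa^{-1}-z^{-1})^{-1}P|u|^2$. All lie in the sector between $1$ and $-\zeta$, whose opening is less than $\pi$. With (H2) and the absence of large voids, this gives
\begin{equation}
|\langle Du,\cA Du\rangle|\gtrsim\langle u,Hu\rangle+\ep^2\langle u,Mu\rangle\gtrsim\sum_x|Du(x)|^2.\label{coer}
\end{equation}
The following estimate is of Meyers type \cite{Meyers}.

\begin{lemma}\label{l1}
Let $T=DGD^\dagger$ and $\varpi(x)=1+|x|$. For some $\alpha\in(0,1/2)$, the operators $T$ and $\varpi^\alpha T\varpi^{-\alpha}$ are bounded on $\ell^2$, uniformly in $\ep$ and in the configuration.
\end{lemma}

\noindent\emph{Proof.} Let $\Pi=D(D^\dagger D)^{-1}D^\dagger$ and $L=\Pi\cA\Pi+1-\Pi$. By Eq.~\eqref{coer}, $L^{-1}$ is uniformly bounded, and $T=\Pi L^{-1}\Pi$.

The $j$th derivatives of the symbol of $\Pi$ are $\lesssim|q|^{-j}$, so $|\Pi(x,y)|\lesssim(1+|x-y|)^{-2}$. Let $t\ge1$ be the larger of the two ratios of $\varpi(x)$ and $\varpi(y)$. The kernel of $\varpi^\alpha\Pi\varpi^{-\alpha}-\Pi$ is $\lesssim\alpha(1+|x-y|)^{-2}(t^{1/2}-1)$. Sum this against $\varpi(y)^{-1}$. For $t\le2$ use $t-1\lesssim|x-y|/\varpi(x)$, and for $t>2$ use $|x-y|\ge\frac12\max(\varpi(x),\varpi(y))$. The sum is $\lesssim\alpha\varpi(x)^{-1}$.

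By Schur's test, conjugation by $\varpi^\alpha$ changes $\Pi$, and hence $L$, by $O(\alpha)$ in norm. For small $\alpha$, a Neumann series inverts the conjugated $L$. \hfill$\square$

We need three consequences.

\emph{Decomposition into scales.} Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|q|\le1$ and to $0$ for $|q|\ge2$. Set $K_0=\ep^{7/8}$, and let $K$ run over the numbers $2^jK_0\in[\ep,2]$, $j\in\mathbb Z$. Split the point source as $\delta_0e=\sum_K\phi_K$, where $\phi_K$ has Fourier transform $[\chi(q/K)-\chi(2q/K)]e$. The second term is omitted for the smallest $K$, and the first is replaced by $1$ for the largest.

Then $\phi_K=D^\dagger f_K$, with $f_K=D(D^\dagger D)^{-1}\phi_K$ and $|f_K(x)|\lesssim K(1+K|x|)^{-3}$. Put $b_K=Tf_K$ and $b=\sum_Kb_K=DG\delta_0e$. The weight $(1+K|x|)^\alpha$ is comparable to $1+K^\alpha\varpi^\alpha$, and there are $O(|\ln\ep|)$ scales. Lemma~\ref{l1} therefore gives
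\begin{equation}
\sum_x(1+K|x|)^{2\alpha}|b_K(x)|^2\lesssim1,\qquad
\sum_x(1+\ep|x|)^{2\alpha}|b(x)|^2\prec1,\qquad |G(x,y)|\prec1.\label{bK}
\end{equation}
The last bound follows by writing $G(x,y)$ as a double sum of matrix elements of $T$ between translates of the $f_K$.

\emph{Random weights.} Suppose that $\sum_x(1+K|x|)^\alpha|a(x)|^2\le t$ in every configuration, with $K\ge\ep$. Suppose also that $\sup_x\|Y_x\|_p\prec1$ for all $p$. Then
\begin{equation}
\E\sum_x|a(x)|^2Y_x^2\prec t.\label{sup}
\end{equation}
Indeed, the left side is at most $t\,\E\sup_x(1+K|x|)^{-\alpha}Y_x^2$. For $p>4/\alpha$, bounding the supremum by an $\ell^{p/2}$ norm gives $\lesssim t\,\ep^{-4/p}\sup_x\|Y_x\|_p^2$, and $p$ is arbitrarily large.

\emph{Local changes.} Changing $\xi_y$ changes $\cA$ only in $U_y=\{x:|x-y|\le R\}$. For $u=Gf$ and $u'=G'f$, the resolvent identity gives
\begin{equation}
u'-u=GD^\dagger(\cA-\cA')Du',\qquad Du'-Du=T'(\cA-\cA')Du.\label{local}
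\end{equation}
In particular, $\max_{U_y}|Du'|\lesssim\max_{U_y}|Du|$.

\section*{Appendix B: Response to a plane wave}
At fixed $\ep$ the kernel of $G$ decays exponentially, by Eq.~\eqref{coer} and the Combes--Thomas argument \cite{CT}. As in Ref.~\cite{CN}, we write
\[
\sum_yG(x,y)e^{iq\cdot y}=e^{iq\cdot x}w_q(x),
\]
where $w_q$ is a stationary random matrix. For stationary fields put $(v,v')=\E[v^\dagger v']$ and $\nabla_qv=e^{-iq\cdot x}\nabla(e^{iq\cdot x}v)$, and define $D_q$ in the same way. For constant $a$ and all stationary $v$,
\begin{equation}
(D_qv,\cA D_qw_qa)=(v,a).\label{weak}
\end{equation}
Cutting off $e^{iq\cdot x}v$ outside a large box and averaging shows that (H2) and Eq.~\eqref{coer} hold for $\nabla_q$ and $D_q$ with this inner product. At $q=0$, this gives the existence and uniqueness of $\Phi$.

\begin{lemma}\label{l2}
The field $\Phi$ has all moments, and $C(q)\ge\lambda|q|^2$. Let $\hat G(q)=[C(q)-z\rho]^{-1}$. For unit $a$ and all $p<\infty$,
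\begin{gather*}
\|D_qw_q\|_p\lesssim k^{-1},\qquad\|w_q-\hat G\|_2\prec k^{-3/2},\\
\|\nabla_qw_qa-\Phi(i\hat Ga\otimes q)\|_2\prec k^{-1/2},\qquad
\|\nabla_qw_qa-\Phi(i\hat Ga\otimes q)\|_4\prec k^{-3/4}.
\end{gather*}
\end{lemma}

\noindent\emph{Proof.} \emph{Energy bounds.} Let $m=\E w_q$. Taking the mean gives $\|D_qw_qa\|_2\gtrsim k|ma|$. The choices $v=w_qa$ and $v=a$ in Eq.~\eqref{weak} give $\|D_qw_qa\|_2^2\lesssim|ma|$ and $1\lesssim k\|D_qw_qa\|_2$. Hence
\[
\|D_qw_q\|_2\lesssim k^{-1},\qquad|m|\lesssim k^{-2},\qquad|m^{-1}|\lesssim k^2.
\]

\emph{Higher moments.} We follow the method of Marahrens and Otto \cite{MO}. For independent variables, their Lemma~1 gives
\[
\operatorname{Ent}(f^2):=\E[f^2\ln(f^2/\E f^2)]\le4\,\E\sum_y(\operatorname{osc}_yf)^2,
\]
where $\operatorname{osc}_y$ is the oscillation in $\xi_y$. Let $F(x)=|D_qw_q(x)|$, which is bounded at fixed $\ep$. Put $F=F(0)$ and $\Sigma^2=\sum_y(\operatorname{osc}_yF)^2$.

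Since $T$ is symmetric, Lemma~\ref{l1} gives $\sum_x\varpi(x)^{2\alpha}|T(0,x)|^2\lesssim1$. Equation~\eqref{local} then gives $\Sigma\lesssim\sup_x\varpi(x)^{-\alpha}F(x)$. By stationarity, $\|\Sigma\|_p\lesssim\|F\|_p$ for $p>2/\alpha$. With $f=F^{p/2}$ we obtain
\[
\operatorname{Ent}(F^p)\lesssim\E[F^{p-2}\Sigma^2+\Sigma^p]\lesssim\E F^p.
\]
Jensen's inequality for $\ln F^{2-p}$, under the weight $F^p/\E F^p$, gives
\[
\operatorname{Ent}(F^p)\ge\frac{2p}{p-2}\,\E F^p\,\ln\frac{\|F\|_p}{\|F\|_2}.
\]
Thus $\|F\|_p\lesssim\|F\|_2\lesssim k^{-1}$.

Equation~\eqref{local} also gives $\operatorname{osc}_y(e\cdot w_q(0))\lesssim\max_{U_y}|b|\max_{U_y}F$. The Efron--Stein inequality, with Eqs.~\eqref{bK} and \eqref{sup}, yields $\|w_q-m\|_2\prec k^{-1}$.

\emph{Comparison with the static field.} Write $w_qm^{-1}a=a+v_q$. Then $\E v_q=0$, $\|v_q\|_2\prec k$ and $\|D_q(a+v_q)\|_p\lesssim k$. Let $S^\sharp=(Sr)_{r\in\mathcal R}$. Since $\nabla_q-\nabla=O(|q|)$,
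\[
\big\|\nabla_q(a+v_q)-(ia\otimes q)^\sharp-\nabla v_q\big\|_2\prec k^2.
\]
Insert this in Eq.~\eqref{weak}, with $a$ replaced by $m^{-1}a$. The mass term, the source term and the error from replacing $\nabla_qv$ by $\nabla v$ are each $\lesssim k^2\|v\|_2$. Therefore
\begin{equation}
\big|\big(\nabla v,A[(ia\otimes q)^\sharp+\nabla v_q]\big)\big|\prec k^2\|v\|_2.\label{res}
\end{equation}

Take $q$ of length $\ep$ along either axis, divide by $i\ep$, and extend linearly in $S$. This produces fields $v^\ep_S$ with
\[
\|v_S^\ep\|_2\prec|S|,\qquad|(\nabla v,A[S^\sharp+\nabla v_S^\ep])|\prec\ep|S|\,\|v\|_2.
\]
Subtract these inequalities at $\ep$ and $\ep/2$, and test with $v=v_S^\ep-v_S^{\ep/2}$. By (H2), $\|\nabla v\|_2^2\prec\ep|S|^2$. So $\nabla v^\ep_S$ converges along successive halvings of $\ep$. The limit solves the static equation and equals $\psi_S$, and $\|\nabla v_S^\ep-\psi_S\|_2\prec\ep^{1/2}|S|$.

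For general $q$, test the difference of the two inequalities with $v=v_q-v^\ep_{ia\otimes q}$. Since $\|v\|_2\prec k$, we get $\|\nabla v\|_2^2\prec k^3$. Altogether,
\begin{equation}
\|\nabla_qw_qm^{-1}a-\Phi(ia\otimes q)\|_2\prec k^{3/2}.\label{two}
\end{equation}
Take $q=\ep n$, divide by $\ep$ and let $\ep\to0$. Fatou's lemma shows that $\Phi$ has all moments, and (H2) gives $C(n)\ge\lambda$. In particular $|\hat G|\lesssim k^{-2}$.

Finally, take a constant $v$ in Eq.~\eqref{weak}. Use Eq.~\eqref{two} and $\E M_z=\rho+O(\ep^2)$. This gives $|m^{-1}-\hat G^{-1}|\prec k^{5/2}$, and hence $|m-\hat G|\prec k^{-3/2}$. The two $L^2$ claims follow. The $L^4$ claim follows by interpolating between $L^2$ and $L^p$ with $p$ large. \hfill$\square$

\section*{Appendix C: Fluctuations of the local DOS}
Fix $e$, and put $X=X_e(0)$ and $u(x)=G(x,0)e=\int_qe^{iq\cdot x}w_q(x)e$. We compare $u$ with
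\[
g(x)=\int_q\chi(q/K_0)e^{iq\cdot x}\hat G(q)e=:\Gamma^\ep(\ep x).
\]
The function $\Gamma^\ep$ is $\Gamma_e$ with a smooth cutoff at wavevector $\ep^{-1/8}$. The matrix $[C(q)-\zeta\rho]^{-1}$ is a smooth even symbol of order $-2$, and its imaginary part has order $-4$. Hence, uniformly in $\ep$,
\begin{equation}
|\Gamma^\ep|\lesssim\frac{|r|^{-1/4}}{(1+|r|)^3},\qquad
|\partial\Gamma^\ep|\lesssim\frac{|r|^{-1}}{(1+|r|)^3},\qquad
|\im\partial\Gamma^\ep|\lesssim\frac{|r|^{1/2}}{(1+|r|)^3}.\label{Gam}
\end{equation}
The factor $|r|^{1/2}$ comes from evenness and $|\sin(q\cdot r)|\le|q\cdot r|^{1/2}$. Also, $\Gamma^\ep$ and its gradient converge to those of $\Gamma_e$ for $r\ne0$.

Directly from the Fourier integral, $|g|\prec1$, $|\partial g|\lesssim K_0$ and $|\partial^2g|\lesssim K_0^2$. Likewise $\sum_x|g|^2\lesssim\ep^{-2}$ and $\sum_x|\partial g|^2\prec1$. Stationarity, Plancherel's identity and Lemma~\ref{l2} give
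\begin{equation}
\sum_x\E|u(x)-g(x)|^2=\int_q\|[w_q-\chi(q/K_0)\hat G]e\|_2^2\prec\ep^{-1}+K_0^{-2}\lesssim\ep^{-7/4}.\label{col}
\end{equation}

\emph{Step 1: the imaginary part.} We have $\im G=\eta\,G\tilde M\overline G$, where the bar is complex conjugation and $\tilde M=M+P\kappa^2/|\kappa-z|^2$. By Eq.~\eqref{soft}, $\E\tilde M=\rho+O(\ep^2)$. Thus $X=\eta\sum_x\tilde M|u|^2$, and Eq.~\eqref{col} gives
\begin{equation}
\E X=\eta\rho\sum_x|g(x)|^2+o(1)\to\gamma.\label{mean}
\end{equation}
Next we show that, uniformly in $y$ and for all $p$,
\begin{equation}
\|\im\nabla u(y)\|_p\prec\ep,\qquad
\|\im\nabla u(y)-\Phi(y)\im\partial g(y)\|_1\prec\ep^{9/8}.\label{imag}
\end{equation}
Start from $\im\nabla u(y)=\eta\sum_x\nabla G(y,x)\tilde M(x)\overline{u(x)}$. By Lemma~\ref{l2}, all moments of $\sum_x|\nabla G(y,x)|^2=\int_q|\nabla_qw_q(y)|^2$ are $\prec1$. By Eq.~\eqref{bK}, $\sum_x|u|^2\prec\ep^{-2}$. The Cauchy--Schwarz inequality gives the first claim. With Eq.~\eqref{col}, it also shows that replacing $u$ by $g$ costs $\prec\ep^{9/8}$ in $L^1$.

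After this replacement we have a superposition of responses to the sources $\tilde M(x)e^{iq\cdot x}$, with amplitudes $\eta\chi(q/K_0)\overline{\hat G(q)}e$. The centered part of $\tilde M$ has finite range, and hence a bounded spectral density. By coercivity, the gradient of its response has squared $L^2$ norm
\[
\lesssim\|(D_q^\dagger D_q)^{-1/2}(\tilde M-\E\tilde M)\|_2^2\lesssim\int_{q'}(|q'|+\ep)^{-2}\prec1.
\]
This part contributes $\prec\eta\int_qk^{-2}\prec\ep^2$.

For the mean part of $\tilde M$, use Lemma~\ref{l2}. The error is $\prec\eta\int_qk^{-5/2}\lesssim\ep^{3/2}$. The main term is $\Phi(y)\im\partial g(y)$, because $\eta\rho\,\hat G\overline{\hat G}=\im\hat G$. This proves Eq.~\eqref{imag}.

\emph{Step 2: the effect of one variable.} Redraw $\xi_y$, and put $\Delta_y=X-X'$. By the resolvent identity,
\[
\Delta_y=-\im\sum_{x\in U_y}\big[\nabla u'\cdot(A-A')\nabla u-z(M_z-M_z')\,u'\cdot u\big](x).
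\]
Let $\mathfrak c_y$ and $\mathfrak m_y$ be the quantities in Eq.~\eqref{cm}, shifted to $y$. We claim that
\begin{equation}
\sum_y\E|\Delta_y-\bar\Delta_y|^2=o(\ep^2),\qquad
\bar\Delta_y=-\im\big[\partial g:\mathfrak c_y:\partial g-z\,\mathfrak m_y\,g\cdot g\big](y).\label{sens}
\end{equation}
The proof uses only that the two configurations are exchangeable and differ at $y$. It therefore also applies when just one independent component of $\xi_y$ is redrawn.

In the mass term, $|u|,|u'|,|g|\prec1$. Replacing $u$ and $u'$ by $g$ gives a summed squared error $\prec\ep^4\ep^{-7/4}$, by Eq.~\eqref{col}. Replacing $M_z$ by $M+P$ gives $\prec\ep^4$, by Eq.~\eqref{soft}. Moving $g$ from $x$ to $y$ gives $\lesssim\ep^2K_0^2$.

The stiffness term is $\re\nabla u'\cdot(A-A')\im\nabla u$, plus the same expression with $u$ and $u'$ interchanged. By exchangeability it is enough to treat the first. Replace $\im\nabla u$ by $\Phi\im\partial g$, and then $\re\nabla u'$ by $\Phi'\re\partial g$. Using Eq.~\eqref{local} for the first error and exchangeability for the second, the summed squared errors are bounded by constants times
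\[
\mathrm I=\ep^2\sum_x\E|b(x)|^2Y_x^2,\qquad
\mathrm{II}=\sum_x|\im\partial g(x)|^2\,\E\big[|\nabla u-\Phi\partial g|^2(x)\,Z_x^2\big].
\]
Here $\ep Y_x$ is the maximum of $|\im\nabla u-\Phi\im\partial g|$ within distance $2R$ of $x$. The variable $Z_x$ is the sum of $|\Phi'(x)|$ over the finitely many redrawings with $x\in U_y$, and its moments are bounded.

For $\mathrm I$, Eq.~\eqref{imag} and interpolation give $\|Y_x\|_p\prec1$ and $\|Y_x\|_4\prec\ep^{1/32}$. Treat each scale $K$ separately, and put $N=\ep^{-1/64}$. Lemma~\ref{l2} and the Fourier representation give $\|b_K(x)\|_4\lesssim K$. The sites $|x|\le N/K$ therefore contribute $\prec N^2\ep^{1/16}=\ep^{1/32}$ to the sum. The other sites contribute $\prec N^{-\alpha}$, by Eqs.~\eqref{bK} and \eqref{sup}. There are $O(|\ln\ep|)$ scales, so $\mathrm I=o(\ep^2)$.

For $\mathrm{II}$, consider first the part of $\nabla u$ with $K\le K_0$. By Lemma~\ref{l2}, it differs from $\Phi\partial g$ in $L^4$ by $\prec\int_{|q|\le2K_0}k^{-3/4}\lesssim K_0^{5/4}$. Equation~\eqref{Gam} gives $\sum_x|\im\partial g|^2\lesssim1$, so this part contributes $\prec K_0^{5/2}=\ep^{35/16}$. For $K>K_0$, Eq.~\eqref{Gam} gives
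\[
|\im\partial g(x)|^2\lesssim\ep^2(\ep/K)^\alpha(1+K|x|)^\alpha.
\]
By Eqs.~\eqref{bK} and \eqref{sup}, each such scale contributes $\prec\ep^{2+\alpha/8}$. Thus $\mathrm{II}=o(\ep^2)$.

Finally, moving $\partial g$ from $x$ to $y$ costs $\prec K_0^4=\ep^{7/2}$. This proves Eq.~\eqref{sens}.

\emph{Step 3: proof of Theorem~\ref{t2}.} We use a martingale decomposition, as in Ref.~\cite{BSW}. Let $\mathcal F_y$ be generated by the variables up to $y$ in lexicographic order. Then $X-\E X=\sum_y\E[\Delta_y|\mathcal F_y]$. The quantities $\mathfrak c_y$ and $\mathfrak m_y$ change sign when the two configurations are exchanged. Their conditional expectations $c_y$ and $\mu_y$ are therefore martingale differences as well. By orthogonality, Eq.~\eqref{sens} and stationarity,
\begin{equation}
X_e(x)-\E X_e(x)=-\ep^2\sum_yh^\ep_{e,y}\big(\ep(y-x)\big)+o(\ep)\quad\text{in }L^2.\label{rep}
\end{equation}
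Here $h^\ep_{e,y}$ is Eq.~\eqref{h} with $(\Gamma_e,c,\mu)$ replaced by $(\Gamma^\ep,c_y,\mu_y)$.

The covariance of two such sums is a single sum over $y$ of a product of two functions $h^\ep$. As a function of $y$, this product has its spectrum in $|q|\le8K_0<2\pi$. By Poisson summation, the sum equals the corresponding integral. Equation~\eqref{Gam} bounds $|h^\ep_{e,0}(r)|$ by a constant times $(|c|+|\mu|)\,|r|^{-1/2}(1+|r|)^{-6}$, which is integrable and square integrable. Dominated convergence, with continuity of translations in $L^2$, gives the limiting covariance $\ep^2\cC$.

For normality, replace $(c_y,\mu_y)$ by its expectation conditioned on the variables within distance $R'$ of $y$. The new terms are still martingale differences. By orthogonality, the sum in Eq.~\eqref{rep} divided by $\ep$ changes by an amount that tends to zero in $L^2$ as $R'\to\infty$, uniformly in $\ep$. The new terms have finite-range dependence and bounded fourth moments. Their weights have a bounded sum of squares and are uniformly $O(K_0^2/\ep)\to0$. The central limit theorem for locally dependent variables \cite{CS} applies to any linear combination. Letting $R'\to\infty$ completes the proof.

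\emph{Step 4: proof of Eq.~\eqref{law} and Theorem~\ref{t3}.} Since $\|\bar\Delta_y\|_2\lesssim K_0^2$, Eq.~\eqref{sens} gives $\|\Delta_y\|_2=o(\ep)$. Let $\tilde X$ be $X$ with all variables in $U_0$ redrawn. Then $\|X-\tilde X\|_2=o(\ep)$, and $\tilde X$ is independent of $(M,P,\kappa)(0)$.

A particle drawn uniformly from the solid is described by the weight $M(0)/\rho$ if it belongs to the backbone, and by $P(0)/\rho$ if it is soft. By Eqs.~\eqref{schur}, \eqref{soft} and $|G(0,0)|\prec1$, its local DOS is
\begin{equation}
X_i=\tilde X+\Lambda_i+o(\ep)\quad\text{in }L^2.\label{split}
\end{equation}
Here $\Lambda_i=\eta/|\kappa-z|^2$ for a soft particle and $\Lambda_i=0$ otherwise. The two terms are independent.

In the moments of $\Lambda$, substitute $\kappa=\ep^2t^2$, integrate by parts and use (H3). Dominated convergence gives $\langle\Lambda^2\rangle=(\gamma^2W+o(1))\ep^{s-3}$ for $s\le5$. For $s>5$, the same estimate with any exponent in $(5,\min(s,7))$ gives $\langle\Lambda^2\rangle=o(\ep^2)$. Likewise $\langle\Lambda\rangle\prec\ep^{s-1}+\ep^2$, so $\langle\Lambda\rangle^2=o(\ep^2+\ep^{s-3})$. Hence $\langle X\rangle\to\gamma$ by Eq.~\eqref{mean}, and
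\[
\langle X^2\rangle-\langle X\rangle^2=\ep^2\cC_{ee}(0)+\gamma^2W\ep^{s-3}+o(\ep^2+\ep^{s-3}).
\]
This is Eq.~\eqref{law}.

Now sum Eq.~\eqref{split} over the two directions. The sum converges to $2\gamma$ in $L^1$, which gives $n_{\rm DOS}\to n_{\rm particle}$. For $s>2$ we have $\langle\Lambda\rangle=o(\ep)$. By Theorem~\ref{t2}, the centered sum divided by $2\gamma\ep$ then converges in law, together with its first absolute moment, to a Gaussian of variance $\sigma^2$. Its quantile function therefore converges in $L^1$. Integrating over the top fraction $n_{\rm particle}$ proves Theorem~\ref{t3}.

\section*{Appendix D: Positivity of $V$}
Let $A(x)=J_xA_0(x)$ as in Theorem~\ref{t1}, and redraw only $J_y$. Bessel's inequality gives
\[
\operatorname{Var}X\ge\frac{\sum_y\operatorname{Cov}(X,J_y)^2}{\operatorname{Var}J},\qquad
\operatorname{Cov}(X,J_y)=\tfrac12\E[(J_y-J_y')\Delta_y].
\]
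By Eq.~\eqref{sens} and the argument of Step 3,
\begin{equation}
\cC_{ee}(0)\ge\frac{1}{\operatorname{Var}J}\int d^2r\,\big(\im\partial\Gamma_e:\bar c:\partial\Gamma_e\big)^2,\qquad
\bar c=\tfrac12\E\big[(J-J')^2\operatorname{sym}\Phi'^TA_0\Phi\big],\label{pos}
\end{equation}
with all fields in $\bar c$ taken at the origin.

We show that the acoustic matrix $\bar c(n)$ is positive definite. Fix real $S=a\otimes n\ne0$. Apply the second identity in Eq.~\eqref{local} to the plane-wave solution with $q=\ep n$ and $\theta=\pi$, where $T'\ge0$. Letting $\ep\to0$ with Eq.~\eqref{two} gives
\[
|\Phi'S-\Phi S|\lesssim|A_0\Phi S|,\qquad
\Phi'S\cdot A_0\Phi S\ge\Phi S\cdot A_0\Phi S\quad\text{when }J>J'.
\]
By exchangeability, $a\cdot\bar c(n)a\ge\E[(J-J')_+^2\,\Phi S\cdot A_0\Phi S]$.

Suppose that the right side vanishes. Then on $\{J>J'\}$ we have $A_0\Phi S=0$, and hence also $A_0\Phi'S=0$. Exchanging the configurations gives $A_0\Phi S=0$ on $\{J\ne J'\}$. Since $J'$ is non-constant and independent of the original configuration, $A_0\Phi S=0$ almost surely. This contradicts $a\cdot C(n)a>0$.

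Finally, Parseval's identity for $\Gamma^\ep$ and dominated convergence show that $\int\im\partial\Gamma_e:\bar c:\partial\Gamma_e$ is minus the derivative of Eq.~\eqref{gamma} with respect to $C$ in the direction $\bar c$. That is,
\[
\int d^2r\,\im\partial\Gamma_e:\bar c:\partial\Gamma_e
=\frac{\pi-\theta}{8\pi^2}\int_0^{2\pi}e\cdot C(n)^{-1}\bar c(n)C(n)^{-1}e\,d\varphi>0.
\]
The integrand in Eq.~\eqref{pos} is therefore not zero almost everywhere, and $V>0$.

\begin{thebibliography}{99}
\bibitem{Hu} Y.-C. Hu and H. Tanaka, Nat. Phys. \textbf{18}, 669 (2022).
\bibitem{Jiang} C. Jiang, \emph{Dynamical inhomogeneity of amorphous solid and its geometric features}, arXiv:2601.09064.
\bibitem{Shapiro} B. Shapiro, Phys. Rev. Lett. \textbf{83}, 4733 (1999).
\bibitem{vTS} B. A. van Tiggelen and S. E. Skipetrov, Phys. Rev. E \textbf{73}, 045601 (2006).
\bibitem{Mirlin} A. D. Mirlin, Phys. Rep. \textbf{326}, 259 (2000).
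\bibitem{Caze} A. Caz\'e, R. Pierrat, and R. Carminati, Phys. Rev. A \textbf{82}, 043823 (2010).
\bibitem{GM} Y. Gu and J.-C. Mourrat, \emph{Scaling limit of fluctuations in stochastic homogenization}, arXiv:1503.00578.
\bibitem{DGO} M. Duerinckx, A. Gloria, and F. Otto, Commun. Math. Phys. \textbf{377}, 259 (2020).
\bibitem{Duerinckx} M. Duerinckx, \emph{Eigenvalue fluctuations for random elliptic operators in homogenization regime}, arXiv:2104.09416.
\bibitem{GPS} V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B \textbf{67}, 094203 (2003).
\bibitem{Mocanu} F. C. Mocanu \emph{et al.}, \emph{On non-phononic modes and glassy dynamics}, arXiv:2609.12665.
\bibitem{BSW} M. Biskup, M. Salvi, and T. Wolff, Commun. Math. Phys. \textbf{328}, 701 (2014).
\bibitem{KBL} G. Kapteijns, E. Bouchbinder, and E. Lerner, Phys. Rev. Lett. \textbf{121}, 055501 (2018); E. Lerner and E. Bouchbinder, arXiv:2208.05725.
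\bibitem{WSF} L. Wang, G. Szamel, and E. Flenner, Phys. Rev. Lett. \textbf{127}, 248001 (2021); see also arXiv:2208.09397.
\bibitem{LP} F. Lust-Piquard, Math. Ann. \textbf{303}, 25 (1995).
\bibitem{CG} T. Coulhon and A. Grigor'yan, Duke Math. J. \textbf{89}, 133 (1997).
\bibitem{Meyers} N. G. Meyers, Ann. Scuola Norm. Sup. Pisa \textbf{17}, 189 (1963).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{CN} J. G. Conlon and A. Naddaf, Electron. J. Probab. \textbf{5}, no. 9 (2000).
\bibitem{MO} D. Marahrens and F. Otto, Probab. Theory Relat. Fields \textbf{163}, 527 (2015); arXiv:1304.4408.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, Ann. Probab. \textbf{32}, 1985 (2004).
\end{thebibliography}

\end{document}
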